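\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\sP{\mathsf P}
\def\sT{\mathsf T}
\def\sW{\mathsf W}
\def\sI{\mathsf I}

\begin{document}

\title{A sharp smoothness threshold for the accumulation of collisions in billiard cusps with a focusing wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a billiard trajectory can make infinitely many collisions in finite time in a cusp between a focusing and a dispersing wall. This case is left unresolved in the book of Chernov and Markarian \cite{CM06}. We prove that it cannot if the walls are of class $C^{3,1/3}$. For every $\alpha<1/3$ it can in the class $C^{3,\alpha}$, even when the focusing wall is a circle. More precisely, a modulus of continuity $\omega$ for the third derivatives rules out such trajectories if and only if $\int_0^1(h\omega(h))^{-3/4}dh=\infty$. The same criterion holds in every dimension for the billiard between two nested convex bodies, the outer one positively curved, with no assumption on how they touch.
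\end{abstract}

\tableofcontents

\section{Introduction}

Billiards are the basic models of mechanical systems with elastic collisions. Before studying their long-time behaviour one has to know that the motion is defined, and it may fail to be so because the collision times accumulate. We call a trajectory \emph{trapped} if it has infinitely many collisions in a bounded time interval. Since the speed is one, such a trajectory converges to a boundary point $P$, and we say that it is trapped at $P$. The problem is to decide which tables have no trapped trajectory at all.

Two kinds of tables are well understood. If all the walls bound convex obstacles, there is no trapping, by theorems of Vaserstein \cite{Vas79} and Galperin \cite{Gal81}. Uniform bounds for non-degenerate corners were obtained in \cite{BFK98}, and local finiteness was recently extended to normed spaces in \cite{BI26}. For the billiard inside a convex body the answer depends on smoothness. Halpern \cite{Hal77} found a trapped trajectory inside a $C^2$ convex curve, and showed that there is none inside a $C^3$ curve of positive curvature. Gruber \cite{Gru90} proved that in any dimension there is none inside a convex body with $C^3$ boundary and positive definite second fundamental form. Mironov and Yin \cite{MY25a,MY25b} found the same dichotomy for convex cones.

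Neither theory applies where a focusing wall is tangent to a dispersing one. In \cite[Section 2.4]{CM06}, Chernov and Markarian examine planar tables with finitely many $C^3$ walls, each of which is flat or has nowhere vanishing curvature. They rule out trapping at regular boundary points, at corners with nonzero angle, and at cusps without a focusing wall. The cusps with one focusing and one dispersing wall are left unresolved, and are excluded by a standing assumption. In this paper we settle that case. The assumption cannot be dropped for $C^3$ walls, it is superfluous for $C^4$ walls, and the transition takes place at $3+\frac13$ derivatives.

Let us describe these cusps in detail. In suitable Euclidean coordinates centred at the vertex, the table is
\begin{equation}\label{cusp}
\{(x,z):\ 0\le x\le x^*,\ \ f(x)\le z\le f(x)+w(x)\},
\end{equation}
where $f,f',w,w'$ vanish at $0$, $f''>0$, and $w(x)>0$ for $x>0$. We call the focusing wall $z=f(x)$ the \emph{floor}, the other wall the \emph{ceiling}, and $w$ the \emph{gap}. The ceiling is automatically dispersing near the vertex. The case of a monotone gap is much easier than the general one, and we claim no novelty for it. (To our recollection, cusps between tangent circles were studied under the name of horns by de Frutos Ostrander, Hasselblatt and Levi; we were not able to consult that work.) The difficulty is that $w$ may oscillate infinitely often, even if the walls are $C^\infty$ and strictly convex.

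The following heuristic explains the threshold. A nearly tangential trajectory behaves like a ball bouncing under a slowly moving ceiling, with the curvature of the floor acting as gravity. The action $I$ of this ball is an adiabatic invariant, but it jumps whenever the ceiling passes through the top of the bounces. A bump of length $h$ on a $C^{3,\omega}$ ceiling can have height $E=h^3\omega(h)$. A bounce of height $E$ has length of order $\sqrt E$, so the adiabatic parameter is $\eps=\sqrt E/h$. The jump of $\log I$ is of order $\eps^{3/2}=(h\omega(h))^{3/4}$. This is large compared with the time $h$ spent under the bump exactly when $\omega(h)\gg h^{1/3}$.

Several ingredients have a history. When the ceiling is not hit, the near conservation of $I$ is the estimate behind Halpern's theorem. For steep trajectories, $I$ is essentially the gap times the normal velocity. This is the almost invariant used to analyse corner series in dispersing cusps, see \cite{CM07} and \cite[Appendix A]{JPZ20}. Asymptotic formulas for a single jump of an adiabatic invariant, at a transition between motions with and without impacts, are due to Gorelyshev and Neishtadt \cite{GN08a,GN08b}. We derive the jump again because we need errors that are uniform under $C^3$ bounds. The main new step is to control the sum of arbitrarily many jumps, including degenerate ones. For this we use inequalities for nonnegative functions of the kind found by Glaeser \cite{Gla63} and by Fefferman and Phong \cite{FP78}.

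The results are stated in Section~\ref{sec:main}. Section~\ref{sec:top} gives the top-level proof of the absence of trapping, and Section~\ref{sec:narrow} proves the summation estimate on which it rests. The trapped trajectory is constructed in Section~\ref{sec:example}. The computations for a single bounce are in the appendix.

\section{Main results}\label{sec:main}

By a \emph{modulus} we mean a continuous nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(0+)=0$ and $\omega(h)h^{-1/3}$ is nonincreasing. Only small $h$ matter, and we normalize $\omega(h)=h^{1/3}$ for $h\ge1$. A function is of class $C^{3,\omega}$ if it is $C^3$ and its third derivatives have modulus of continuity $O(\omega)$. For $\omega(h)=h^\alpha$ we write $C^{3,\alpha}$. Our criterion is
\begin{equation}\label{D}
\int_0^1\frac{dh}{(h\,\omega(h))^{3/4}}=\infty .
\end{equation}

\begin{theorem}[No trapping in a planar cusp]\label{thm:plane}
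Assume \eqref{D}. If $f$ and $w$ in \eqref{cusp} are of class $C^{3,\omega}$ on $[0,x^*]$, then no trajectory is trapped at the vertex.
\end{theorem}

\begin{theorem}[Nested convex bodies]\label{thm:space}
Assume \eqref{D} and let $d\ge2$. Let $K_1\subset K_0\subset\R^d$ be convex bodies with $C^{3,\omega}$ boundaries, and suppose that $\partial K_0$ has positive definite second fundamental form. Then the billiard in $K_0\setminus K_1$ has no trapped trajectory, and every trajectory starting in the interior of the table is defined for all times.
\end{theorem}

\begin{theorem}[Trapping below the threshold]\label{thm:trap}
Suppose that \eqref{D} fails, and let $K_0$ be the unit ball of $\R^d$, $d\ge2$. There is a convex body $K_1\subset K_0$, whose boundary is $C^{3,\omega}$, is positively curved and meets $\partial K_0$ at a single point $P$, such that some trajectory in $K_0\setminus K_1$ is trapped at $P$. All the collisions of this trajectory are transversal. If $d=2$, then $\partial K_1\setminus\{P\}$ is $C^\infty$.
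\end{theorem}

For $d=2$ this trajectory lies in a cusp of the form \eqref{cusp}. Thus \eqref{D} is necessary and sufficient in both Theorem~\ref{thm:plane} and Theorem~\ref{thm:space}. If $\omega(h)=h^{1/3}|\log h|^\beta$ for small $h$, with $\beta\ge0$, then \eqref{D} holds exactly when $\beta\le4/3$. Taking $\beta=0$ and $\beta=2$, and adding the cases of \cite[Section 2.4]{CM06} listed in the introduction, we obtain the following.

\begin{corollary}
A planar table with finitely many compact $C^{3,1/3}$ walls, each flat or of nowhere vanishing curvature, has no trapped trajectory, whatever its corners and cusps. The statement is false for walls that belong to $C^{3,\alpha}$ for all $\alpha<1/3$.
\end{corollary}

Throughout the paper we put
$$m(h):=h\,\omega(h),\qquad k(h):=m(h)^{3/4}/h .$$
The function $k$ is nonincreasing, $k\ge1$, and $\lambda m(h)\le m(\lambda h)\le\lambda^{4/3}m(h)$ for $\lambda\ge1$. The integrand in \eqref{D} is $1/(hk(h))$.

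\section{Proofs of Theorems \ref{thm:plane} and \ref{thm:space} using an adiabatic invariant}\label{sec:top}

\subsection{The local model}

Let $U\subset\R^{d-1}$ be convex, of diameter at most $1$. We consider pieces of trajectories that stay in
$$\{(x,z):\ x\in U,\ 0\le y\le w(x)\},\qquad y:=z-f(x),$$
where
\begin{equation}\label{H}
\|f\|_{C^3},\ \|w\|_{C^3}\le C_0,\qquad D^2f,\ D^2(f+w)\ge C_0^{-1}\mathrm{Id},\qquad |\nabla w|^2\le C_0w .
\end{equation}
We always assume that $\sup_Uw$ is smaller than a constant determined by $C_0$ and $d$. In Lemmas~\ref{lem:rough} and~\ref{lem:bounce} and in Proposition~\ref{prop:inv}, the constants $C$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $C_0$ and $d$.

Along a free flight $y$ is concave and $w-y$ is convex. Hence floor collisions are transversal, and so they occur where $w>0$. Between two consecutive floor collisions there is at most one ceiling collision, which may be grazing.

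Let $t_n$ be the times of the floor collisions, and put $T_n=t_{n+1}-t_n$ and $x_n=x(t_n)$. The motion on $[t_n,t_{n+1}]$ is the $n$th \emph{bounce}. Set
$$p_n=\dot y(t_n+)=-\dot y(t_n-)>0,\qquad \xi_n=\tfrac12\big(\dot x(t_n+)+\dot x(t_n-)\big).$$
Thus $\xi_n$ is the $x$-component of the tangential part of the velocity. We also put
$$w_n=w(x_n),\quad c_n=\nabla w(x_n)\cdot\xi_n,\quad A_n=D^2w(x_n)(\xi_n,\xi_n),\quad g_n=D^2f(x_n)(\xi_n,\xi_n),$$
$$B_n=|A_n|+\frac{c_n^2}{w_n},\qquad e_n=\frac{c_n}{p_n},\qquad \sigma_n=1-\frac{2g_nw_n}{p_n^2}.$$
By \eqref{H}, $B_n\le C$. Time reversal changes the signs of $\xi_n,c_n,e_n$ and preserves $p_n,w_n,A_n,g_n,B_n,\sigma_n$. Let $X$ be the $C^1$ curve which is cubic on each $[t_n,t_{n+1}]$ and satisfies $X(t_n)=x_n$ and $\dot X(t_n)=\xi_n$. We write $W=w\circ X$ on the intervals where $X$ stays in $U$.

\begin{lemma}[Rough estimates]\label{lem:rough}
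The following hold for every bounce.
\begin{enumerate}
\item[(a)] $p_{n+1}\asymp p_n$ and $T_n\asymp\min(p_n,w_n/p_n)\le\sqrt{w_n}$. During the bounce $\dot x=\xi_n+O(p_n)$. Also $\xi_{n+1}=\xi_n+O(p_n)$ and $g_{n+1}=g_n+O(p_n)$.
\item[(b)] On $[t_n,t_{n+1}]$ we have $\dot X=\xi_n+O(p_n)$ and $|\ddot X|\le C(1+p_n^2/\sqrt{w_n})$.
\item[(c)] If $\dot W\ge0$ on $[t_n,t_{n+1}]$, then $p_{n+1}\le p_ne^{CT_n}$.
\end{enumerate}
\end{lemma}

Write $\phi(u)=u_+^{3/2}$. The adiabatic invariant is $I_n=I(p_n,w_n,g_n)$, where
\begin{equation}\label{defI}
I(p,w,g)=\int_0^w(p^2-2gy)_+^{1/2}\,dy=\frac{p^3-\phi(p^2-2gw)}{3g}
\end{equation}
(the second formula requires $g>0$). If $p_n$ is below a small constant, then $|\xi_n|\asymp1$ and $g_n\asymp1$. Otherwise $w_n/p_n^2$ is small. It follows that
\begin{equation}\label{sizeI}
I_n\asymp p_n\min(w_n,p_n^2),\qquad\text{and}\qquad w_n\le Cp_n^2\ \text{ if }\ \sigma_n\ge-\tfrac12 .
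\end{equation}
The increments $\Delta_n:=\log(I_{n+1}/I_n)$ are governed by the error of the midpoint rule,
$$R(\rho,\gamma):=\phi(\rho+2\gamma)-\phi(\rho-2\gamma)-4\gamma\phi'(\rho).$$
Taylor's formula for $|\rho|\ge4|\gamma|$, and homogeneity for $|\rho|\le4|\gamma|$, give
\begin{equation}\label{Rbound}
|R(\rho,\gamma)|\le C|\gamma|^3(|\rho|+|\gamma|)^{-3/2}.
\end{equation}
Here and below, such expressions are read as $0$ when their first factor vanishes.

\begin{lemma}[One bounce]\label{lem:bounce}
There is $\eta>0$ such that the following hold whenever $B_n\min(1,w_n/p_n^2)\le\eta$. We call such an index $n$ \emph{slow}.
\begin{enumerate}
\item[(a)] If $\sigma_n<-\frac12$, then $\sigma_{n+1}<-\frac14$ and $|\Delta_n|\le CT_n$.
\item[(b)] If $\sigma_n>\frac12$, then $\sigma_{n+1}>\frac14$ and $|\Delta_n|\le CT_n\big(1+B_n^{3/2}\sqrt{w_n}/p_n^2\big)$.
\item[(c)] If $|\sigma_n|\le\frac12$, then $T_n\asymp p_n\asymp\sqrt{w_n}$. There are numbers $\rho_n,\gamma_n$ with $|\rho_n|\le\frac35$ and $|\gamma_n|\le C\sqrt{B_n}$ such that, up to errors $O(B_n+T_n)$,
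\begin{equation}\label{cross1}
e_n=e_{n+1}=\gamma_n,\qquad \sigma_n-\rho_n=\rho_n-\sigma_{n+1}=2\gamma_n(1-\phi(\rho_n)),
\end{equation}
and such that
\begin{equation}\label{cross2}
\Delta_n=\frac{R(\rho_n,\gamma_n)}{1-\phi(\rho_n)}+O\Big(T_n+B_n^{3/2}\big(|\rho_n|+\sqrt{B_n}\big)^{-1/2}\Big).
\end{equation}
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}. Call $n$ \emph{shallow} if $p_n^2\le\sqrt{w_n}$, and \emph{steep} otherwise. For a steep index, $w_n/p_n^2\le\sqrt{w_n}$ is small. Therefore it is slow, $\sigma_n>\frac12$, and
\begin{equation}\label{steep}
|\Delta_n|\le CT_n\qquad(n\text{ steep}).
\end{equation}
Let $\mathcal N$ be the set of shallow indices with $\sigma_n\ge-\frac12$.

\begin{proposition}[Almost invariance]\label{prop:inv}
There is a function $G$ such that the numbers $G_n=G(\sigma_n,e_n)$ satisfy $|G_n|\le CB_n^{3/4}\mathbf 1_{\mathcal N}(n)$ and, for every slow $n$,
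\begin{equation}\label{inv}
|\Delta_n|\le G_n-G_{n+1}+CT_n\Big(1+\mathbf 1_{\mathcal N}(n)\,\frac{B_n^{5/4}}{p_n}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put
$$F(\sigma,e)=\int_0^\sigma\frac{e|e|\,du}{(|u|+|e|)^{3/2}},\qquad\text{so that}\qquad |F|\le2|e|^{3/2},\quad|\partial_eF|\le C|e|^{1/2}.$$
Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ on $[-\frac18,\frac18]$ and to $0$ outside $[-\frac14,\frac14]$. Set $G=C_1\chi(\sigma)F(\sigma,e)$, with $C_1$ large. If $G_n\ne0$, then $n\in\mathcal N$ and $e_n^2\le CB_n$, which gives the bound on $G_n$. If $|\sigma_n|>\frac12$, then $G_n=G_{n+1}=0$, and \eqref{inv} follows from Lemma~\ref{lem:bounce}(a),(b), \eqref{sizeI} and \eqref{steep}.

Let $|\sigma_n|\le\frac12$. We omit the index in $\rho,\gamma,B,T$, and call a term negligible if it is $O(B^{5/4}+T)$. Since $T\asymp p_n$, such terms are allowed in \eqref{inv}. By \eqref{cross2}, $|\Delta_n|\le2|R(\rho,\gamma)|$ up to a negligible term. In $G_n-G_{n+1}$, replace $e_n,e_{n+1}$ by $\gamma$, and then $\chi(\sigma_n),\chi(\sigma_{n+1})$ by $\chi(\rho)$. By \eqref{cross1}, the errors are
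$$O\big((\sqrt B+T)^{1/2}(B+T)\big)\qquad\text{and}\qquad O\big(|\gamma|^{3/2}(\sqrt B+T)\big),$$
both negligible. What remains is $C_1\chi(\rho)J$, where
$$J=\int_{\sigma_{n+1}}^{\sigma_n}\frac{\gamma|\gamma|\,du}{(|u|+|\gamma|)^{3/2}}.$$
Fix a large constant $C_2$. If $|\gamma|\le C_2(B+T)$, then $J$ and $R$ are $O(|\gamma|^{3/2})$, hence negligible. Otherwise \eqref{cross1} shows that $(\sigma_n-\sigma_{n+1})/\gamma\ge1$, and that $\sigma_n,\sigma_{n+1}$ are within $3|\gamma|$ of $\rho$. Thus $J\ge0$, and $|R|\le CJ$ by \eqref{Rbound}. This proves \eqref{inv} if $\chi(\rho)=1$. If $\chi(\rho)<1$, then $|\rho|\ge\frac18$ and $R=O(|\gamma|^3)$ is negligible.
\end{proof}

\subsection{Gaps with a nonnegative extension}\label{sec:nonneg}

Suppose now that $U$ is a small ball centred at $0$, that $w(0)=0$, and that $w$ is the restriction of a nonnegative, compactly supported $C^{3,\omega}$ function on $\R^{d-1}$. Such a function satisfies $|\nabla w|^2\le Cw$ everywhere, by Taylor's formula, so $\sqrt w$ is Lipschitz. Here and in Section~\ref{sec:narrow}, constants may depend on $w$ and $\omega$.

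Consider a trajectory trapped at the point above $0$, so that $t_n\to t_\infty<\infty$ and $x_n\to0$. After discarding an initial piece, we may assume that $X$ stays in $U$, and that $t_\infty-t_0$ and $\sup W$ are as small as we wish. The next proposition is proved in Section~\ref{sec:narrow}.

\begin{proposition}[Time spent in narrow places]\label{prop:narrow}
Along the shallow indices, $B_n\to0$. Moreover, there are numbers $\kappa_a\to0$ such that, for all integers $0\le a<b$, all $\lambda>0$ and $E=\lambda^2m(\lambda)$,
\begin{equation}\label{narrow}
\sum_{\substack{a\le n<b,\ w_n\le E\\ n\ \mathrm{shallow}}}T_nB_n^{5/4}\le C\sqrt E\,\big(k(\lambda)(t_b-t_a)+\kappa_a\big).
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:local}
If such a trapped trajectory exists, then \eqref{D} fails.
\end{theorem}

\begin{proof}
We have $0<I_n\le Cw_n\to0$. By Proposition~\ref{prop:narrow} all large indices are slow and $G_n\to0$. Since $T_n\le Cp_n$, \eqref{inv} also gives $\Delta_n\to0$.

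For a large integer $j$, let $b_j$ be the first index with $I_{b_j}\le e^{-j-1}$. Let $a_j-1$ be the last index before $b_j$ at which $I_n>e^{-j}$. The blocks $[a_j,b_j)$ are disjoint, $e^{-j-1}<I_n\le e^{-j}$ on the $j$th block, and $\log(I_{a_j}/I_{b_j})\to1$.

By \eqref{sizeI}, the indices $n\in\mathcal N$ of this block satisfy
$$w_n\le E_j:=Ce^{-2j/3},\qquad 1/p_n\le C/\sqrt{E_j}.$$
Define $\lambda_j$ by $\lambda_j^2m(\lambda_j)=E_j$. For large $j$ we have $\lambda_j\ge E_j^{1/3}\ge e^{-j}$, so $k(\lambda_j)\le k(e^{-j})$. Summing \eqref{inv} over the block and using \eqref{narrow}, we get
$$1-o(1)\le C\,k(e^{-j})\,(t_{b_j}-t_{a_j}).$$
As the total time is finite, $\sum_j1/k(e^{-j})<\infty$. Since $k$ is nonincreasing, $\int_0^1dh/(hk(h))<\infty$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:space}]
A segment in $K_0$ that ends at a point of $\partial K_0\cap\partial K_1$ is transversal to both boundaries there, so it meets the interior of $K_1$. Hence no trajectory reaches such a point after finitely many collisions, and it suffices to exclude trapping.

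Suppose a trajectory is trapped at $P$. Two consecutive collisions cannot both be on $K_1$, so $P\in\partial K_0$. By Gruber's theorem, $P\in\partial K_1$ as well. Near $P$, write the boundaries as the graphs of $f$ and $f+w$ over their common tangent plane. Then $w\ge0$ and $w(0)=0$, so $D^2w(0)\ge0$. After multiplying $w$ by a cutoff equal to $1$ near $0$, we are in the setting of Section~\ref{sec:nonneg}. Theorem~\ref{thm:local} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Extend $f$ and $w$ to $x<0$ by their cubic Taylor polynomials at $0$. If $w''(0)>0$, or if $w''(0)=w'''(0)=0$, the extended $w$ is nonnegative near $0$, and Theorem~\ref{thm:local} applies as before.

In the remaining case $w''(0)=0<w'''(0)$. On a short interval $U=[0,x']$ we have $w'\ge0$, and \eqref{H} holds. Suppose a trajectory is trapped at the vertex. We may assume that $e^{C(t_\infty-t_0)}\le2$, with $C$ from Lemma~\ref{lem:rough}(c). By Lemma~\ref{lem:rough}(b), there is $\bar p>0$ such that, if $p_n\le\bar p$, then $\xi_n\ne0$ and $\dot X$ has the sign of $\xi_n$ on the bounces adjacent to $t_n$.

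Let $p_n\le\bar p/2$. If $\xi_n>0$, then Lemma~\ref{lem:rough}(c) shows by induction that $p_j\le2p_n$ and $\xi_j>0$ for all $j\ge n$. Then $x_j$ increases, which is impossible. So $\xi_n<0$, and the same induction backwards in time gives $p_0\le2p_n$. It follows that $\inf p_n>0$. All large indices are then steep, and \eqref{steep} contradicts $I_n\to0$.
\end{proof}

\section{Proof of Proposition \ref{prop:narrow} (time spent in narrow places)}\label{sec:narrow}

We keep the assumptions of Section~\ref{sec:nonneg}.

\subsection{Inequalities for a nonnegative function}

\begin{lemma}\label{lem:gl}
Let $h>0$ be bounded by a constant, and let $|\xi|\le1$. Suppose that $w(x)\le h^2m(h)$ and $D^2w(x)(\xi,\xi)\le m(h)$. Then $w(x+s\xi)\le Ch^2m(h)$ for $|s|\le h$, and at the point $x$,
$$|D^2w(\xi,\xi)|+|D^2w\,\xi|^2\le Cm(h),\quad (\nabla w\cdot\xi)^2\le Cm(h)w,\quad |D^3w(\xi,\xi,\xi)|\le C\omega(h).$$
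\end{lemma}

\begin{proof}
Write $m=m(h)$. For $|s|\le h$,
$$0\le w(x+s\xi)=w(x)+cs+\tfrac12As^2+\tfrac16A's^3+O(h^2m),$$
where $c,A,A'$ are the derivatives in the direction $\xi$. Adding the cases $s=\pm h$ gives $A\ge-Cm$. This used only the bound on $w(x)$, so it holds in every direction. Thus $S=D^2w(x)+Cm\,\mathrm{Id}$ is bounded and nonnegative, and $|S\xi|^2\le C\,S(\xi,\xi)\le Cm$. This proves the first inequality.

Nonnegativity at $\pm s$ now gives $|cs+A's^3/6|\le Ch^2m$, and hence the bound on $w(x+s\xi)$. Taking $s=h$ and $s=h/2$, we find $|A'|\le C\omega(h)$. So the second derivative of $s\mapsto w(x+s\xi)$ is $O(m)$ on $[-h,h]$, and $0\le w(x)+cs+Cms^2$ there. The choice $s=\pm\sqrt{w(x)/m}$ gives $c^2\le Cm\,w(x)$.
\end{proof}

Let $L_n$ be the least $h$ such that $w_n\le h^2m(h)$ and $A_n\le m(h)$. Then $L_n\le C$, one of these two inequalities is an equality at $h=L_n$, and by Lemma~\ref{lem:gl},
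\begin{equation}\label{BL}
B_n\le Cm(L_n).
\end{equation}

\subsection{Windows of convexity}

\begin{lemma}\label{lem:window}
There is $\delta>0$ with the following property. Let $n$ be shallow, with $A_n=m(L_n)$. If $c_n\ge0$, then every $j$ with $t_n\le t_j\le t_n+\delta L_n$ satisfies
\begin{equation}\label{window}
p_j\le2p_n,\qquad w_j\ge w_n+\tfrac14A_n(t_j-t_n)^2,\qquad B_j\le CA_n .
\end{equation}
If $c_n\le0$, the same holds for every $j\ge0$ with $t_n-\delta L_n\le t_j\le t_n$.
\end{lemma}

\begin{proof}
By time reversal we may assume $c_n\ge0$. Put $L=L_n$ and $M=m(L)$, and take $\delta\le1$. We prove by induction on $j$ that $\ddot W\ge M/2$ almost everywhere on $[t_n,t_j]$.

Suppose this is known, and $t_{j+1}\le t_n+\delta L$. Since $\dot W(t_n)=c_n\ge0$, the function $W$ is nondecreasing on $[t_n,t_j]$. By Lemma~\ref{lem:rough}(c), for $n\le i\le j$ we have $p_i\le2p_n$, and hence $p_i^2\le4\sqrt{w_i}$. Lemma~\ref{lem:rough}(b) then gives $|\ddot X|\le C$ on $[t_n,t_{j+1}]$. On this interval
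$$\dot X=\xi_n+O(L),\qquad X=x_n+(t-t_n)\xi_n+O(L^2).$$
Let $A(t)=D^2w(X)(\dot X,\dot X)$. By Lemma~\ref{lem:gl} at $x_n$, and since $L\le C\omega(L)$,
$$|\dot A|\le|D^3w(X)(\dot X,\dot X,\dot X)|+C|D^2w(X)\dot X|\le C\big(\omega(L)+\sqrt M+L\big)\le C\omega(L).$$
So $|A(t)-M|\le C\delta M\le M/4$ if $\delta$ is small.

Next, $\ddot W=A(t)+\nabla w(X)\cdot\ddot X=A(t)+O(\sqrt W)$. Since $\sqrt w$ is Lipschitz and $M\ge L^{4/3}$, Lemma~\ref{lem:gl} gives
$$W\le C(L^2M+L^4)\le CL^2M\le CM^{5/2}.$$
Therefore $\sqrt W=W^{1/10}W^{2/5}\le CW^{1/10}M$. As $\sup W$ is small, $\ddot W\ge M/2$ on $[t_n,t_{j+1}]$. This completes the induction and proves the first two inequalities in \eqref{window}.

We have also shown that $w_j\le CL^2m(L)$ and $A_j\le2m(L)$. Thus $L_j\le CL$, and the third inequality follows from \eqref{BL}.
\end{proof}

\subsection{Summation}

We first show that $L_n\to0$ along the shallow indices. Otherwise $L_n\ge\ell>0$ for infinitely many of them. Since $w_n\to0$, all but finitely many of these satisfy $A_n=m(L_n)$. Fix $n_1$ with $t_\infty-t_{n_1}<\delta\ell$, and take such an index $n>n_1$. If $c_n\ge0$, then \eqref{window} gives $w_j\ge w_n>0$ for all $j\ge n$, which is impossible. If $c_n<0$, it gives $p_{n_1}\le2p_n\le2w_n^{1/4}$, which is impossible for large $n$.

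Hence $B_n\to0$ along the shallow indices, by \eqref{BL}, and
$$\kappa_a:=\sup\{m(L_n)^{3/4}:\ n\ge a,\ n\text{ shallow}\}\longrightarrow0,$$
where the supremum of the empty set is $0$.

We turn to \eqref{narrow}. For the indices with $L_n\le\lambda$ we have
$$B_n^{5/4}\le Cm(\lambda)^{5/4}=C\sqrt E\,k(\lambda),$$
so their contribution is as required. Every other index in the sum satisfies $w_n\le E<L_n^2m(L_n)$, and hence $A_n=m(L_n)$.

Among these other indices, consider those with $c_n\ge0$. Select the first one, then the first one beyond its window $[t_n,t_n+\delta L_n]$, and so on. The selected windows cover all the indices under consideration. In the window of a selected $n$, an index $j$ with $w_j\le E$ satisfies $|t_j-t_n|\le2\sqrt{E/A_n}$ by \eqref{window}, and $T_j\le C\sqrt E$. The sum of these $T_j$ is therefore at most $C\sqrt{E/A_n}$. So the window contributes at most
$$C\sqrt E\,A_n^{3/4}=C\sqrt E\,L_nk(L_n)\le C\sqrt E\,\min\big(L_nk(\lambda),\kappa_a\big).$$
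The selected windows are disjoint, and all but the last lie in $[t_a,t_b]$. Summing gives the bound \eqref{narrow} for these indices. The indices with $c_n<0$ are treated in the same way, starting from the last one and using backward windows. \qed

\section{Proof of Theorem \ref{thm:trap} (a trapped trajectory)}\label{sec:example}

Assume that \eqref{D} fails. Since $k$ is monotone, $k(h)\to\infty$, that is,
\begin{equation}\label{hsmall}
h=o\big(m(h)^{3/4}\big)\qquad(h\to0).
\end{equation}
We work in the plane, with $U=[-\frac12,\frac12]$ and $f(x)=1-\sqrt{1-x^2}$. The ceiling will be a sequence of bumps. Each descends at a carefully chosen position and then rises slowly.

\subsection{The choice of the phase}

Define
$$Z(\zeta)=\sum_{j\in\mathbb Z}\Big(\phi'(j+\zeta)-\phi(j+\zeta+\tfrac12)+\phi(j+\zeta-\tfrac12)\Big)=\sum_{j\in\mathbb Z}R(j+\zeta,-\tfrac14).$$
By \eqref{Rbound} the series converges locally uniformly, so $Z$ is continuous. Since $(N+\frac12)^{3/2}=N^{3/2}+\frac34\sqrt N+o(1)$,
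$$Z(0)=\lim_{N\to\infty}\Big(\frac32\sum_{j=0}^N\sqrt j-(N+\tfrac12)^{3/2}\Big)=\frac32\sum_{j\ge0}\Big(\frac{\sqrt j+\sqrt{j+1}}2-\int_j^{j+1}\sqrt u\,du\Big).$$
All the terms are negative by concavity, and the first one alone gives $Z(0)\le-\frac14$. We fix $\zeta\in(0,\frac14)$ with $Z(\zeta)<0$.

\subsection{One bump}

Fix a smooth function $\Phi_\theta(u)$ of $(\theta,u)\in[3,5]\times\R$, nonincreasing in $u$, such that
$$\Phi_\theta(u)=\theta\ \ (u\le-2),\qquad\Phi_\theta(u)=1-u\ \ (-1\le u\le\tfrac12),\qquad\Phi_\theta(u)=\tfrac14\ \ (u\ge1).$$
Fix also a smooth nondecreasing function $\Xi$, equal to $0$ on $(-\infty,1]$ and to $\frac{15}4$ on $[2,\infty)$. For $\Lambda\ge3$ and $E=h^2m(h)$, a bump is the gap
\begin{equation}\label{bump}
w(x)=E\big(\Phi_\theta(u)+\Xi(u/\Lambda)\big),\qquad u=(x-a)/h .
\end{equation}
It falls from $\theta E$ to $E/4$ and then rises to $4E$. For small $h$ it satisfies \eqref{H}, with $C_0$ independent of all the parameters.

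\begin{lemma}\label{lem:stage}
There are $\Lambda\ge3$, $\kappa>0$ and $h_*>0$ with the following property. Let $\theta\in[3,5]$ and $h\le h_*$. Suppose the particle leaves the floor at $x_0\in[0,\frac1{10}]$, moving to the right, with $p_0^2/(2g_0)=E=h^2m(h)$. Then one can choose $a\in[x_0+3h,x_0+5h]$ so that, with the gap \eqref{bump}, we have $\dot x\ge\frac12$ up to the first floor collision $N$ with $x_N\ge a+(2\Lambda+1)h$, and $E'=p_N^2/(2g_N)$ satisfies
\begin{equation}\label{loss}
\tfrac45\le E'/E\le\exp\big(-\kappa\,m(h)^{3/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $M=m(h)$ and $\eps=E\xi_0/(hp_0)\asymp\sqrt M$. Constants below do not depend on $\Lambda$. The symbol $o(\cdot)$ refers to $h\to0$ with $\Lambda$ fixed, uniformly in the other parameters. Note that $M+\sqrt E=o(\eps)$.

\smallskip\noindent\emph{Step 1: a priori bounds.}
For any $a$ in the given range, $w\asymp E$ and $B_n\le CM$, so every index is slow. As long as $\frac12\le I_n/I_0\le2$, we have $p_n\asymp T_n\asymp\sqrt E$ by \eqref{sizeI}. The particle then keeps moving to the right, almost tangentially to the floor, and the elapsed time is $O(\Lambda h)$. Summing \eqref{inv} gives
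$$|\log(I_n/I_0)|\le C\Lambda(h+M^{3/4})=o(1).$$
By induction these bounds hold for all $n\le N$. Lemma~\ref{lem:rough}(a) gives $\xi_n=\xi_0+O(\Lambda h)$ and $g_n=g_0+O(\Lambda h)$. Since $I_0=(2g_0E)^{3/2}/(3g_0)$, formula \eqref{defI} yields
\begin{equation}\label{wE}
\frac{w_n}E=(1+o(1))\,\frac{1-\sigma_n}{(1-\phi(\sigma_n))^{2/3}} .
\end{equation}
The fraction on the right is at most $1$ if $\sigma_n\ge0$. It lies in $[\frac35,\frac32]$ if $|\sigma_n|\le\frac12$.

\smallskip\noindent\emph{Step 2: the choice of $a$.}
Use hats for the trajectory with the same initial data in the empty disc, and put $\hat E_n=\hat p_n^2/(2\hat g_n)$. Its angle of reflection is constant, so $\hat E_n$ is a constant multiple of a fixed smooth positive function of $\hat x_n$. On its $n$th chord, $y\le\hat E_n(1+C\sqrt E)$. Let $\nu$ be the first index with $\hat x_\nu\ge x_0+4h$. Choose $a=\hat x_\nu+o(h)$ so that
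$$w(\hat x_\nu)=\hat E_\nu\big(1+(2-4\zeta)\eps\big).$$
For $x_0\le x\le\hat x_\nu$ we then have
$$\hat y\le\hat E_\nu\big(1+C\sqrt E+C(\hat x_\nu-x)\big),\qquad w(x)\ge\min\Big(2E,\ \hat E_\nu(1+\eps)+\frac Eh(\hat x_\nu-x)\Big).$$
Thus $\hat y<w$ on this range if $h$ is small. The two trajectories therefore coincide up to the collision $\nu$, and
\begin{equation}\label{phase}
\sigma_\nu=(4\zeta-2)\eps .
\end{equation}

\smallskip\noindent\emph{Step 3: the descent.}
Let $N'$ be the first index with $x_{N'}\ge a+2h$. Then $N'=O(M^{-1/2})$ and $t_{N'}-t_0=O(h)$. Suppose $n<N'$ and $|\sigma_n|\le\frac12$. By \eqref{wE}, $x_n$ lies in the part where $\Phi_\theta(u)=1-u$. Hence
$$-e_n=\frac{E\xi_n}{hp_n}\asymp\eps .$$
As $B_n+T_n=o(\eps)$, \eqref{cross1} gives $-\gamma_n\asymp\eps$ and $\sigma_{n+1}-\sigma_n\asymp\eps$. Together with Lemma~\ref{lem:bounce}(b), this shows that the indices $n<N'$ with $|\sigma_n|\le\frac14$ form an interval $\mathcal J$ containing $\nu$. For $n=\nu+j\in\mathcal J$ we have
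\begin{equation}\label{spacing}
|\rho_n|+\eps\asymp\eps(1+|j|).
\end{equation}

By Lemma~\ref{lem:bounce} and \eqref{Rbound}, each index $n<N'$ outside $\mathcal J$ has $|\Delta_n|\le C(T_n+M^{3/2})$. These indices contribute $O(h+M)$ in total. By \eqref{spacing}, the error terms of \eqref{cross2}, summed over $\mathcal J$, are also $O(h+M)$.

For fixed $j$ we have $\sigma_{\nu+j}\to0$, and so $p_{\nu+j}/p_0\to1$ by Step 1. Then \eqref{cross1} and \eqref{phase} give
$$\frac{\gamma_{\nu+j}}{4\eps}\to-\frac14,\qquad\frac{\rho_{\nu+j}}{4\eps}\to j+\zeta .$$
The function $R$ is homogeneous of degree $\frac32$. By \eqref{Rbound} and \eqref{spacing}, the main term of \eqref{cross2} is $O(\eps^{3/2}(1+|j|)^{-3/2})$. Dominated convergence therefore gives
\begin{equation}\label{down}
\log(I_{N'}/I_0)=(4\eps)^{3/2}\big(Z(\zeta)+o(1)\big)+O(h+M).
\end{equation}

\smallskip\noindent\emph{Step 4: the ascent.}
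For $N'\le n\le N$ we have $B_n\le CM/\Lambda^2$. Summing \eqref{inv}, with $p_n\asymp h\sqrt M$, gives
\begin{equation}\label{up}
|\log(I_N/I_{N'})|\le C\Lambda h+C\Lambda^{-3/2}M^{3/4}.
\end{equation}
Recall that $\eps^{3/2}\asymp M^{3/4}$ and $Z(\zeta)<0$. Fix $\Lambda$ so large that the last term of \eqref{up} is at most $\frac12(4\eps)^{3/2}|Z(\zeta)|$. Since $w_N=4E$, \eqref{wE} shows that $\sigma_N<0$. Thus $I_N=(2g_NE')^{3/2}/(3g_N)$, and
$$\log(E'/E)=\tfrac23\log(I_N/I_0)+O(\Lambda h).$$
By \eqref{hsmall}, $\Lambda h+M=o(M^{3/4})$. So \eqref{loss} follows from \eqref{down} and \eqref{up} for small $h$.
\end{proof}

\subsection{Infinitely many bumps}

Start at $x=0$ with $\theta=4$ and a small $h_1$, and apply Lemma~\ref{lem:stage} repeatedly. Each stage begins at the last collision of the previous one, with $E_{i+1}=E_i'$ and $\theta_{i+1}=4E_i/E_{i+1}\in[4,5]$. The gaps of consecutive stages equal the same constant near their junction, so they fit together smoothly.

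Write $E_i=h_i^2m(h_i)$. The scaling inequalities for $m$, together with \eqref{loss}, give
$$\tfrac3{10}\kappa\,h_ik(h_i)\le\log(h_i/h_{i+1})\le\log2 .$$
Since $hk(h)$ is increasing, $k\le2k(h_i)$ on $[h_{i+1},h_i]$. Hence $h_i\le C\int_{h_{i+1}}^{h_i}dh/(hk(h))$, and
$$\sum_ih_i\le C\int_0^{h_1}\frac{dh}{hk(h)} .$$
The right side tends to $0$ with $h_1$, and stage $i$ has length $O(\Lambda h_i)$. So for small $h_1$ the construction never leaves $[0,\frac1{10}]$, and the stages accumulate at a point $x_\infty$. As $\dot x\ge\frac12$, the trajectory is trapped at $P=(x_\infty,f(x_\infty))$.

On stage $i$ we have
\begin{equation}\label{derivs}
|w^{(l)}|\le Ch_i^{3-l}\omega(h_i),\qquad 0\le l\le4 .
\end{equation}
If a stage contains grazing collisions, we raise the ceiling slightly in small neighbourhoods of them, keeping \eqref{derivs}. Since $x(t)$ is strictly increasing, this removes these collisions and does not change the trajectory.

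Because $\omega(h)/h$ is nonincreasing, two points of stage $i$ satisfy
$$|w'''(x)-w'''(\tilde x)|\le C\omega(h_i)\min\big(1,|x-\tilde x|/h_i\big)\le C\omega(|x-\tilde x|).$$
The function $w'''$ vanishes at the junctions, so this estimate extends to points of different stages. By \eqref{derivs}, $w$ and its first three derivatives tend to $0$ at $x_\infty$. Put $w=4E_1$ for $x\le0$, and $w=E_1(x-x_\infty)^4$ for $x\ge x_\infty$. Then $w\in C^{3,\omega}(U)$, it is smooth and positive except at $x_\infty$, and $\|w\|_{C^2}\to0$ as $h_1\to0$.

In dimension $d$, take the gap $w(x)+E_1|x'|^4$, with $x'\in\R^{d-2}$, above the bottom of the unit sphere. On the region $\frac14\le|(x,x')|\le\frac12$, interpolate by a radial cutoff between this ceiling and the concentric sphere of radius $1-E_1$. We obtain a closed $C^{3,\omega}$ hypersurface in $K_0$ that meets $\partial K_0$ only at $P$. It is $C^2$-close to the unit sphere, so it is positively curved and bounds a convex body $K_1$. By the symmetry $x'\mapsto-x'$, our trajectory in the plane $x'=0$ is a trajectory of $K_0\setminus K_1$. \qed

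\appendix
\section{The corner series in a cusp with a focusing wall}\label{app}

We study the $n$th bounce, and omit the index in $p,T,\xi,g,c,A,B$. Put $\bar w(t)=w(x(t))$. If the ceiling is hit, let $t_*$ be the time of that collision, and set $x_*=x(t_*)$, $w_*=\bar w(t_*)$ and $c_\pm=\dot{\bar w}(t_*\pm)$. The derivative of $\bar w-y$ changes sign at $t_*$. So there is $r\ge0$ with
\begin{equation}\label{refl}
\dot y(t_*\pm)=c_\pm\mp r .
\end{equation}
The velocity jumps by $O(r)$ at $t_*$, and by $O(p)$ at $t_n$.

\subsection{Proof of Lemma \ref{lem:rough}}

(a) On the first flight $\dot x=\xi+O(p)$. If $p$ is small, then $-\ddot y\asymp1$, so this flight lasts $O(p)$. For other $p$ this bound is trivial. If the flight ends on the ceiling, then $w_*=y(t_*)=O(p^2)$. Hence $\nabla w(x_*)=O(p)$ and $r=O(p)$. The second flight thus has $\dot x=\xi+O(p)$ and starts with $y=O(p^2)$, $\dot y=O(p)$. So it also lasts $O(p)$. This gives $T\le Cp$, $p_{n+1}\le Cp$, and the estimates for $\xi_{n+1}$ and $g_{n+1}$. By time reversal, $p_{n+1}\asymp p$.

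The function $\bar w-y$ starts at $w_n$ with derivative $-p+O(\sqrt{w_n})$, and its second derivative is bounded. So there is a constant $\delta_0>0$ such that, if $w_n\le\delta_0p^2$, the ceiling is hit within time $3w_n/p$, with $w_*\le3w_n$ and $\dot y(t_*+)\le-p/2$. Then $T\le Cw_n/p$, by concavity of $y$. If $w_n>\delta_0p^2$, this bound follows from $T\le Cp$.

Conversely, if the ceiling is not hit, then $T\ge p/C$. If it is hit, then the derivative of $\bar w-y$ is $O(r+T)=O(p)$, and so
\begin{equation}\label{hit}
w_n\le CpT .
\end{equation}
This proves (a). By Taylor's formula and $T\le C\sqrt{w_n}$, we deduce that on each flight
\begin{equation}\label{taylor}
\ddot y=-g+O(p),\qquad\ddot{\bar w}=A+O(p),\qquad\dot{\bar w}=c+A(t-t_n)+O(p\sqrt{w_n}).
\end{equation}
In the same way, $c_{n+1}=c+AT+O(p\sqrt{w_n})$.

\smallskip
(b) Let $\Pi$ be the orthogonal projection onto the tangent plane of the floor at $x_n$, and let $v$ be the velocity. The tangent plane of the ceiling at $x_*$ makes an angle $O(T+|\nabla w(x_*)|)=O(\sqrt{w_n})$ with that plane. Hence $\Pi v$ changes by $O(p\sqrt{w_n})$ at $t_*$. The tangent plane of the floor turns by $O(T)$ between $x_n$ and $x_{n+1}$. The chord joining the two floor collisions has normal component $O(T^2)$. Therefore
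$$|\xi_{n+1}-\xi|+T^{-1}|x_{n+1}-x_n-T\xi|\le C(T+p\sqrt{w_n}).$$
The same bound then holds for $|\dot X-\xi|$ and $T|\ddot X|$. Since $1/T\le C(1/p+p/w_n)$, (b) follows.

\smallskip
(c) By \eqref{taylor}, the derivative of $\dot y^2+2gy$ is $O(p^2)$ on each flight. Together with \eqref{refl}, this gives
\begin{equation}\label{energy}
p_{n+1}^2-p^2=-(c_++c_-)(2r-c_++c_-)+O(p^2T),
\end{equation}
where the product is absent if the ceiling is not hit. Suppose it is hit. As $|c_+-c_-|\le Cr\sqrt{w_n}$, the second factor is nonnegative and $O(p)$.

The mean of the two velocities at $t_*$ is their projection onto the tangent plane of the ceiling. So its $x$-component is $\xi+O(\sqrt{w_n})$. By the proof of (b), $\dot X(t_*)=\xi+O(\sqrt{w_n})$ and $X(t_*)=x_*+O(pT)$. Using \eqref{hit}, we obtain
$$c_++c_-=2\dot W(t_*)+O(w_n+pT)\ge-CpT .$$
Hence $p_{n+1}^2\le p^2(1+CT)$. \qed

\subsection{Proof of Lemma \ref{lem:bounce}}

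Here $o(1)$ denotes a quantity that tends to $0$ with $\eta+\sup_Uw$. In $p_\pm$ and $w_\pm$, the sign $-$ refers to the collision $n$ and the sign $+$ to the collision $n+1$. By \eqref{taylor},
\begin{equation}\label{slope}
|\dot{\bar w}|\le C(\sqrt B+p)\sqrt{w_n}.
\end{equation}
Since $n$ is slow and $T\le C\min(\sqrt{w_n},w_n/p)$, it follows that $\bar w=w_n(1+o(1))$ during the bounce.

\medskip\noindent\emph{Proof of (a).}
Here $p^2<\frac43gw_n$, so $p$ is small, $g\asymp1$ and $T\asymp p$. On the first flight, $y\le(1+O(p))p^2/(2g)<\bar w$. So the ceiling is not hit, and $p_{n+1}=p(1+O(T))$ by \eqref{energy}. Thus $1-\sigma_{n+1}=(1-\sigma_n)(1+o(1))>\frac54$. At both ends $I=p^3/(3g)$, which gives $\Delta_n=O(T)$.

\medskip\noindent\emph{A model for the two flights.}
From now on $\sigma_n\ge-\frac12$. Then $w_n\le Cp^2$ and $T\asymp w_n/p$, and $\dot{\bar w}=o(p)$ by \eqref{slope}. From \eqref{energy} we get $p_{n+1}=p(1+o(1))$, and hence $\sigma_{n+1}=\sigma_n+o(1)$. Write
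$$I(p,w,g)=pw\,\Theta(2gw/p^2),\qquad\Theta(s)=\int_0^1(1-su)_+^{1/2}du .$$
The function $\Theta$ is positive and Lipschitz on $[0,2]$, and smooth on $[0,1)$. So relative errors $O(T)$ in $p_\pm,w_\pm$ change $\log I$ by $O(T)$. The same is true of replacing $g_{n+1}$ by $g$.

If the ceiling is not hit, then $w_n>\delta_0p^2$, so $p$ is small and $g\asymp1$. In this case let $t_*$ be the midpoint of the bounce, and put $w_*=\bar w(t_*)$. Then
\begin{equation}\label{nohit}
T=\frac{2p}g+O(p^2),\qquad w_*\ge y(t_*)=\frac{p^2}{2g}+O(p^3).
\end{equation}
In particular this can happen only if $\sigma_n\le o(1)$.

If the ceiling is hit, let $T_\pm$ be the durations of the flights after and before $t_*$, and put $u_\pm=\pm c_\pm=o(p)$. Expanding from $t_*$ by \eqref{refl} and \eqref{taylor}, we find
\begin{align*}
p_\pm&=r-u_\pm+gT_\pm+O(pT_\pm),\\
w_*&=(r-u_\pm)T_\pm+\tfrac12gT_\pm^2+O(pT_\pm^2),\\
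w_\pm&=w_*+u_\pm T_\pm+\tfrac12AT_\pm^2+O(pT_\pm^2).
\end{align*}
The first two relations give
$$p_\pm^2=(r-u_\pm)^2+2gw_*+O(p^2T),\qquad 2w_*=\big(p_\pm+r-u_\pm+O(pT)\big)T_\pm,$$
and $p_\pm+r-u_\pm\asymp p$. Hence $p_\pm,T_\pm,w_\pm$ are, up to relative errors $O(T)$, the values at $u=u_\pm$ of
$$\sP(u)=\sqrt{(r-u)^2+2gw_*},\qquad\sT(u)=\frac{2w_*}{\sP(u)+r-u},\qquad\sW(u)=w_*+u\sT(u)+\tfrac12A\sT(u)^2 .$$
With $\sI(u)=I(\sP(u),\sW(u),g)$, we conclude that
\begin{equation}\label{model}
\Delta_n=\log\sI(c_+)-\log\sI(-c_-)+O(T).
\end{equation}
Put $q=\sP(0)$. Then $q=p(1+o(1))$ and $r^2/q^2=\sigma_n+o(1)$.

\medskip\noindent\emph{Proof of (b).}
We have already seen that $\sigma_{n+1}>\frac14$. The ceiling is hit, and $r\asymp p$. Introduce the variables
$$\alpha=2gw_*/r^2\in[0,2],\qquad\beta=2Aw_*/r^2=o(1),\qquad\gamma=u/r=o(1).$$
In these variables
$$\frac{\sP}r=\sqrt{(1-\gamma)^2+\alpha},\qquad\frac{\sW}{w_*}=1+\gamma\vartheta+\frac{\beta\vartheta^2}4,\qquad\text{where }\ \vartheta=\frac2{\sP/r+1-\gamma}.$$
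Moreover $2g\sW/\sP^2\le\frac23+o(1)$. So $\log(\sI/(rw_*))=\Psi(\alpha,\beta,\gamma)$ for a fixed smooth function $\Psi$. It has two properties:
\begin{equation}\label{Psi}
\Psi(0,0,\gamma)=0,\qquad\partial_\gamma\Psi(\alpha,0,0)=0 .
\end{equation}
The first holds because $\sP/r=1-\gamma$ and $\sW/w_*=1/(1-\gamma)$ when $\alpha=\beta=0$. For the second, let $A=0$ and $u=0$. Then $\partial_pI=q\sT$, $\partial_wI=r$, $\sP'=-r/q$ and $\sW'=\sT$, so $\sI'(0)=0$.

From \eqref{Psi} we get $\partial_\gamma\Psi=O(\alpha+|\beta|)$ and
$$\Psi(\alpha,\beta,\gamma)-\Psi(\alpha,\beta,-\gamma)=O\big(\alpha|\gamma|^3+|\beta\gamma|\big).$$
Now $\alpha\le CT/p$, $|\beta|\le CBT/p$ and $|c_+-c_-|/r\le C\sqrt{w_n}$. With $\gamma=c_+/r$, \eqref{model} gives
$$|\Delta_n|\le CT+C\frac Tp\big(|\gamma|^3+B|\gamma|+\sqrt{w_n}\big).$$
By \eqref{slope}, $|\gamma|\le C(\sqrt B+p)\sqrt{w_n}/p$. As $\sqrt{w_n}\le Cp$, the last bracket is $O\big((B^{3/2}+p)\sqrt{w_n}/p\big)$. This proves (b).

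\medskip\noindent\emph{Proof of (c).}
Here $p^2\le4gw_n$, so $g\asymp1$, $T\asymp p\asymp\sqrt{w_n}$ and $B=o(1)$. If the ceiling is hit, put $\rho=r^2/q^2$. If it is not, put $q=p$ and $\rho=\min(0,1-2gw_*/p^2)$; by \eqref{nohit}, this equals $1-2gw_*/p^2+O(T)$. In both cases $\rho=\sigma_n+o(1)$, so $|\rho|\le\frac35$ and $1-\phi(\rho)\ge\frac12$. Set
$$\gamma=\frac{c+A(t_*-t_n)}q .$$
Then $|\gamma|\le C\sqrt B$, and $\dot{\bar w}(t_*\pm)/q=\gamma+O(T)$ by \eqref{taylor}. We claim that
\begin{equation}\label{two}
\frac{p_\pm^2}{q^2}=1\mp2\gamma\sqrt{\rho_+}+D_0+O(T),\qquad\frac{p_\pm^2-2gw_\pm}{q^2}=\rho\mp2\gamma+D+O(B^{3/2}+T),
\end{equation}
where $\rho_+=\max(\rho,0)$, and where $D_0,D=O(B)$ do not depend on the sign.

If the ceiling is hit, the first formula holds with $D_0=\gamma^2$, by the definition of $\sP$. Since $g\sT=\sP-r+u$, we have the identity
$$\sP^2-2g\sW=r^2-u^2-2u\sP-\frac Ag(\sP-r+u)^2 .$$
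It gives the second formula, with $D=(2\sqrt\rho-1)\gamma^2-(A/g)(1-\sqrt\rho)^2$. If the ceiling is not hit, then $p_\pm=p(1+O(T))$, and \eqref{taylor} and \eqref{nohit} give
$$w_\pm=w_*\pm\frac{\gamma p^2}g+\frac{Ap^2}{2g^2}+O(p^3).$$
So \eqref{two} holds with $D_0=0$ and $D=-A/g$.

Dividing the second formula in \eqref{two} by the first gives the relations for $\sigma_n,\sigma_{n+1}$ in \eqref{cross1}. The relations for $e_n,e_{n+1}$ follow because $c_n/q$ and $c_{n+1}/q$ are $\gamma+O(B+T)$, while $p_\pm/q=1+O(\sqrt B+T)$.

Finally, insert \eqref{two} in \eqref{defI}. Since $\phi$ is locally Lipschitz,
$$\frac{3g}{q^3}(I_{n+1}-I_n)=\phi(\rho+D+2\gamma)-\phi(\rho+D-2\gamma)-6\gamma\sqrt{\rho_+}+O(B^{3/2}+T).$$
If $D$ is replaced by $0$, the main term becomes $R(\rho,\gamma)$. The function $\phi'$ is absolutely continuous, with $0\le\phi''(u)\le|u|^{-1/2}$. So this replacement costs at most
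$$|D|\int_{|u-\rho|\le C\sqrt B}\frac{du}{\sqrt{|u|}}\le CB^{3/2}\big(|\rho|+\sqrt B\big)^{-1/2}.$$
Also $3gI_n/q^3=1-\phi(\rho)+O(\sqrt B+T)$. Dividing and taking the logarithm produces a further error $O\big(|R|(\sqrt B+T)+R^2\big)$, besides terms of the size already allowed. By \eqref{Rbound},
$$|R|\le CB^{3/2}\big(|\rho|+\sqrt B\big)^{-3/2}\le CB^{3/4},$$
so this error is also bounded by the one in \eqref{cross2}. This proves (c), with $\rho_n=\rho$ and $\gamma_n=\gamma$. \qed

\end{document}
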